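\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{alg}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\avg}{avg}

\title{Optimal Smoothing and Trajectory Inference\\ on Wasserstein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reconstruction of particle trajectories from unpaired samples of their time marginals. The particles follow a time-dependent gradient field that is Lipschitz in space, and $M$ of them are observed, once each, at $N$ equally spaced times. We construct a smoothing spline on Wasserstein space, computable in polynomial time, that recovers the trajectories with error $O(M^{-1/d}+1/N)$ in dimension $d\ge5$, and we prove that this rate is minimax. Thus, once the times are dense enough, an entire flow can be estimated at the same rate as one Monge map from $M$ samples, even if every snapshot is a single point. We assume no density and no smoothness in time, and $d$ may be replaced by the intrinsic dimension of the population. We also obtain minimax rates in low dimension and for smoother fields. Along the way we show that trajectories are a Lipschitz function of the marginals, with a dimension-free constant.
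\end{abstract}

\section{Introduction}

A single-cell experiment destroys the cells that it measures. A time course therefore yields a sequence of unrelated point clouds, from which one would like to learn the path of each cell (Schiebinger et al., 2019). Chewi et al.\ (2021) treated this as an interpolation problem. Their \emph{transport splines} join consecutive marginals by Monge maps and pass a cubic spline through the resulting points, and they come with an error bound when the marginals are Gaussian and known exactly. That paper ends with two questions. Is there a tractable \emph{smoothing} spline, with statistical guarantees, for noisy marginals? And what can be proved on the general Wasserstein space, where the problem appears tied to the stability of Monge maps?

Sampling noise changes the nature of the problem. A snapshot of $n$ points is typically at distance $n^{-1/d}$ from its marginal, so refining the time grid under a fixed budget makes every snapshot worse. One has to pool samples across times. But cells observed at different times can be compared only after they have been moved along the flow, and the flow is the unknown. We show that this circularity costs nothing in the rate.

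\medskip\noindent\textbf{The problem.} Particles in $\R^d$ move according to
\begin{equation}\label{eq:model}
\dot X_t=\nabla\varphi_t(X_t),\qquad X_0\sim\mu_0,\qquad t\in[0,1],
\end{equation}
where $\mu_0$ and $(\varphi_t)$ are unknown. Write $X_t=\Phi_t(X_0)$, and let $\mu_t$ be the law of $X_t$. Let $\delta=1/N$. At each time $0,\delta,\dots,(N-1)\delta$ we observe $n\ge1$ independent draws from the marginal, for a total of $M=nN$ points. Equivalently, there are independent copies $X^1,\dots,X^M$ of $X$, and we see one position $x_a=X^a_{t(a)}$ of each. The task is to estimate the flow $(\Phi_t)$, the curve $(\mu_t)$, and the trajectories $X^a$ of the observed particles.

\medskip\noindent\textbf{Prior work.} Variational splines on Wasserstein space were introduced by Chen et al.\ (2018) and Benamou et al.\ (2019). Later developments include Justiniano et al.\ (2023), Banerjee et al.\ (2024), and Friesecke and Matthes (2026). These works concern the construction, regularity and computation of curves.

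On the statistical side, Lavenant et al.\ (2024) proved that the law of a gradient diffusion can be estimated consistently from snapshots. Yao et al.\ (2025) obtained rates for its Gaussian-smoothed marginals. For the deterministic model~\eqref{eq:model}, Action Matching (Neklyudov et al., 2023) and DICE (Blickhan et al., 2025) fit $\nabla\varphi_t$ through quadratic losses; the error analysis of the latter assumes a Poincar\'e inequality. Nguyen and Malysheva (2026) study autonomous drifts and give conditional rates in a linearized experiment. Kim (2026) considers the marginals alone and finds the minimax rate $M^{-1/(d+1)}$, for $d\ge3$, when only the speed of the curve is bounded. We know of no earlier minimax rate for the trajectories of~\eqref{eq:model}.

Our benchmark is the static problem. An $\alpha$-smooth Monge map can be estimated from $M$ samples with error $M^{-\alpha/(2\alpha-2+d)}$ when $d\ge3$, and this is optimal (H\"utter and Rigollet, 2021; Manole et al., 2024). At $\alpha=1$ the rate is $M^{-1/d}$, which is also the rate for one measure in $W_2$.

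\medskip\noindent\textbf{Our contributions.} We answer both questions for velocity fields that are Lipschitz in space. Theorem~\ref{thm:stab} shows that two such flows with close marginals have close trajectories. The bound is linear, dimension-free, and valid for arbitrary measures.

In Section~\ref{sec:alg} we construct \emph{smoothing transport splines}, which pool the data recursively by solving convex programs. Our main result, Theorem~\ref{thm:main}, shows that they recover the flow, the marginals and the individual trajectories with error
\[
M^{-1/\max(d,4)}+N^{-1},
\]
up to a logarithm when $d=4$. The sample size enters only through the total $M$, so $n=1$ is allowed. For $\alpha$-smooth fields, the first term improves to the static rate $M^{-\alpha/(2\alpha-2+d)}$ when $d>\alpha+2$ (Theorem~\ref{thm:smooth}). Theorem~\ref{thm:lower} gives matching lower bounds.

\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ norm of a random vector. The symbol $\avg$ denotes an average over a finite set. For $F\in\mathcal C^1(\R^d)$ we set
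\[
[F]:=\max\{|\nabla F(0)|,\ \Lip(\nabla F)\}.
\]
We fix $\Lambda\ge1$ throughout, and $C_\Lambda$ denotes a constant that depends on $\Lambda$ alone.

\section{Background on Optimal Transport}\label{sec:background}

The distance $W_2(\nu,\nu')$ is the infimum of $\|Z-Z'\|$ over random vectors $Z\sim\nu$ and $Z'\sim\nu'$. The gradient of a convex function is an optimal, or \emph{Monge}, map from a measure to its image. Among the velocity fields that generate a given curve of measures, the tangent field is the one of least kinetic energy, and it is a limit of gradients (Ambrosio et al., 2008, Chapter~8). Its flow is the \emph{Lagrangian coupling} of the curve. The process~\eqref{eq:model} is therefore the Lagrangian coupling of $(\mu_t)$, which is the process that transport splines were designed to approximate. Curves with Lipschitz tangent fields are the standard setting for second-order calculus on Wasserstein space (Gigli, 2012).

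We consider two classes of pairs $(\mu_0,\varphi)$. In both, $\varphi_t$ is only required to be measurable in $t$.
\begin{itemize}
\item The \emph{Lipschitz class} $\cL(\Lambda)$: the measure $\mu_0$ is supported in the unit ball, and $[\varphi_t]\le\Lambda$ for all $t$.
\item The \emph{smooth class} $\cS(\alpha,\Lambda)$, for non-integer $\alpha>1$: the measure $\mu_0$ has a density on $[0,1)^d$ with values in $[1/\Lambda,\Lambda]$, and each $\varphi_t$ is $\Z^d$-periodic with $\|\nabla\varphi_t\|_{\mathcal C^\alpha}\le\Lambda$. The H\"older norm is normalized so that it dominates the supremum norm and the Lipschitz constant.
\end{itemize}
Sampling error will be measured in the Zolotarev-type distance
\[
\zeta(\nu,\nu'):=\sup_{[F]\le1}\int F\,d(\nu-\nu').
\]

\section{Stability of the Lagrangian Coupling}\label{sec:stab}

Close trajectories have close marginals. The converse fails in general, since a rotating isotropic Gaussian has constant marginals. For Lipschitz gradient fields, it holds with no loss in the exponent.

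\begin{thm}\label{thm:stab}
Let $(X_t)$ and $(Y_t)$ be square-integrable processes on a common probability space, with $\dot X_t=\nabla\varphi_t(X_t)$ and $\dot Y_t=\nabla\psi_t(Y_t)$. Assume that $[\varphi_t]\le\Lambda$ and $[\psi_t]\le\Lambda$ for all $t$. If $\mu_t$ and $\nu_t$ are the laws of $X_t$ and $Y_t$, then
\[
\sup_{t\in[0,1]}\|X_t-Y_t\|\le C_\Lambda\Bigl(\|X_0-Y_0\|+\sup_{t\in[0,1]}W_2(\mu_t,\nu_t)\Bigr).
\]
\end{thm}

This is a dynamic counterpart of the stability bounds for regular Monge maps in Gigli (2011) and Manole et al.\ (2024). Applying those bounds step by step would incur one error per step. We use instead the \emph{residual} of a candidate $\psi$ along the true trajectories,
\begin{equation}\label{eq:residual}
R^\psi_{s,t}:=\int_s^t\nabla(\varphi_\tau-\psi_\tau)(X_\tau)\,d\tau=X_t-X_s-\int_s^t\nabla\psi_\tau(X_\tau)\,d\tau .
\end{equation}
Its integrand may be large and oscillatory. Nevertheless, over a time $h$ the residual is the gradient of a function with Hessian $O(h)$, up to an error of $h$ times the size of the residual itself (Lemma~\ref{lem:gradient}). Gradients are what marginals can detect. Appendix~\ref{app:stab} contains the proof.

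\section{Smoothing Transport Splines}\label{sec:alg}

\subsection{The Algorithm}

We assume that $N\ge2\Lambda$. Otherwise $1/N$ is of constant order and there is nothing to prove.

A \emph{block} $I$ is a set of consecutive observation times, and its length is $h=h_I:=|I|\delta$. The algorithm uses a parameter $\theta\in(0,1/4]$, a set $\cA$ of admissible potentials, and a set $\cT_I$ of test potentials for each block. For the Lipschitz class these are
\begin{equation}\label{eq:choice}
\theta=\tfrac14,\qquad \cA=\{\psi:[\psi]\le\Lambda\},\qquad \cT_I=\{F:[F]\le10\Lambda^2e^{2\Lambda}h_I\}.
\end{equation}
A \emph{velocity on $I$} is a family $\psi=(\psi_t)$ in $\cA$, indexed by all times of $I$ but the last. An \emph{Euler flow} of $\psi$ is a sequence $(Y_t)_{t\in I}$ with $Y_{t+\delta}=Y_t+\delta\nabla\psi_t(Y_t)$. Since $\Lambda\delta\le1/2$, each step is an invertible Monge map.

The procedure below returns a velocity on $I$. For every particle $a$ observed during $I$, it also returns an estimate $y_a$ of the position of that particle at the first time of $I$.

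\begin{alg}[Fitting a block $I$]\label{alg:fit}\normalfont
If $I$ is a single time, return $y_a=x_a$. Otherwise, proceed as follows.
\begin{enumerate}
\item \emph{Split.} Divide $I$ into $K=\min\{|I|,\lceil4h^{-\theta}\rceil\}$ consecutive blocks $J_1,\dots,J_K$ whose sizes differ by at most one, and fit each of them. Let $s_k$ be the first time of $J_k$, let $s=s_1$, and let $S_k$ be the set of particles observed during $J_k$. Concatenate the $K$ velocities into a velocity $w$ on $I$, using the zero potential for the steps between blocks.
\item \emph{Predict.} For $a\in S_1$, let $Y^a$ be the Euler flow of $w$ with $Y^a_s=y_a$.
\item \emph{Compare.} Set $F_1=0$. For $k\ge2$, let $F_k$ minimize over $\cT_I$ the function
\[
Q_k(F)=\avg_{a\in S_1}\Bigl\{\tfrac12|\nabla F(Y^a_{s_k})|^2+F(Y^a_{s_k})\Bigr\}-\avg_{a\in S_k}F(y_a).
\]
\item \emph{Refit.} Let $\psi$ minimize over all velocities on $I$ the function
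\[
L(\psi)=\max_{k\le K}\,\max_{t\in J_k}\Bigl(\avg_{a\in S_1}\Bigl|\delta\sum_{s\le\tau<t}\nabla(\psi_\tau-w_\tau)(Y^a_\tau)-\nabla F_k(Y^a_{s_k})\Bigr|^2\Bigr)^{1/2}.
\]
\item \emph{Pool.} For each $k$ and each $a\in S_k$, move $y_a$ back from time $s_k$ to time $s$ along the Euler flow of $\psi$. Return $\psi$ and the new points.
\end{enumerate}
\end{alg}

We fix measurable choices of the minimizers, and apply the algorithm to the block $I_0$ of all observation times. Let $\Psi_i$ be the resulting Euler flow map from time $0$ to time $i\delta$. Set $\Psi_i=\Psi_0$ for $i<0$ and $\Psi_i=\Psi_{N-1}$ for $i\ge N$. With $B$ the centered cubic B-spline, which is nonnegative and supported in $[-2,2]$, the \emph{smoothing transport spline} is
\[
\hat\Phi_t:=\sum_{i\in\Z}B(Nt-i)\,\Psi_i,\qquad \hat\mu_t:=\text{the empirical measure of }\bigl(\hat\Phi_t(y_a)\bigr)_{a\le M}.
\]
Like a transport spline, it has $\mathcal C^2$ piecewise cubic trajectories whose control points are linked by Monge maps. It is a constrained fit to the data, and is not defined by penalizing acceleration.

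\subsection{Motivation}

Step~3 solves a linearized transport problem from the predicted cloud to the observed cloud. Its loss is a two-snapshot version of those in Action Matching and DICE. The essential point is the constraint on $F$: over a time $h$, the required correction has Hessian $O(h)$. As a result, sampling noise of size $\zeta$ causes an error of only $(h\zeta)^{1/2}$. A shorter block has fewer samples, but $\zeta$ grows at most like the inverse square root of their number, so this error still decays as a power of $h$. Only the longest blocks matter, and they contain a constant fraction of the data.

Step~4 keeps the Lipschitz constants from growing. Each level of the recursion then multiplies the error by a constant. This is harmless because the block lengths decay doubly exponentially, and there are only $O(\log\log N)$ levels.

\subsection{Computation}

With the choice~\eqref{eq:choice}, Steps~3 and~4 are second-order cone programs in the values and gradients of the potentials at finitely many points. There are $O(N)$ such programs, each of size polynomial in $M$ and $d$, and inverse polynomial accuracy suffices. The estimator therefore runs in polynomial time; see Appendix~\ref{app:comp}. Its only input besides the data is $\Lambda$.

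\section{Statistical Guarantees}\label{sec:stat}

\subsection{The Lipschitz Case}

Let $\cN(r)$ be the smallest size of an $r$-net of the support of $\mu_0$, and define
\[
z(m):=\inf_{q\ge0}\Bigl\{4^{-q}+m^{-1/2}\sum_{j=0}^q4^{-j}\sqrt{\cN(2^{-j})}\Bigr\}.
\]
The following is our main result.

\begin{thm}\label{thm:main}
For every $(\mu_0,\varphi)\in\cL(\Lambda)$ and every $n\ge1$, the smoothing transport spline satisfies
\[
\E\sup_{t\in[0,1]}\Bigl\{\|\hat\Phi_t-\Phi_t\|^2_{L^2(\mu_0)}+W_2^2(\hat\mu_t,\mu_t)+\avg_{a\le M}|\hat\Phi_t(y_a)-X^a_t|^2\Bigr\}\le C_\Lambda\bigl(z(M)+N^{-2}\bigr).
\]
If $\cN(r)\le(A/r)^{d_*}$ for all $r\le1$, then, up to a constant depending only on $A$ and $d_*$,
\[
z(M)\lesssim\begin{cases}M^{-1/2},&d_*<4,\\ M^{-1/2}\log(eM),&d_*=4,\\ M^{-2/d_*},&d_*>4.\end{cases}
\]
In particular, this always holds with $A=3$ and $d_*=d$.
\end{thm}

Appendix~\ref{app:main} contains the proof. We add four comments.
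\begin{enumerate}
\item The bound does not involve the ambient dimension, and the algorithm does not need to know $d_*$. The measure $\mu_0$ may be atomic, disconnected, or carried by a submanifold.
\item The third term in the loss concerns individual particles. Each is seen once, and its past and future are both recovered.
\item For $d\ge5$ and a fixed budget $M$, every design with $N\ge M^{1/d}$ attains the best possible error $M^{-1/d}$. By contrast, a curve that interpolates the empirical snapshots has marginals with at most $n$ atoms. It is therefore inconsistent for bounded $n$ whenever $\mu_0$ has a density.
\item The constant $C_\Lambda$ given by our proof is very large. We have not tried to optimize it, and we make no claim about practical performance.
\end{enumerate}

\subsection{The Smooth Case}

The same algorithm benefits from spatial smoothness of the velocity field. No smoothness of the density is needed. Put $\gamma:=\alpha/(2\alpha-2+d)$, and note that $\gamma<1/3$ exactly when $d>\alpha+2$. In that case we take
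\begin{equation}\label{eq:choice2}
\begin{gathered}
\theta=\tfrac14(1-3\gamma),\qquad \cA=\{\psi\text{ periodic}:\|\nabla\psi\|_{\mathcal C^\alpha}\le\Lambda\},\\
\cT_I=\{F\text{ periodic}:\|\nabla F\|_{\mathcal C^\alpha}\le C_1h_I,\ F\text{ has only frequencies }|\xi|\le\Omega_I\}.
\end{gathered}
\end{equation}
Here $\Omega_I:=(Mh_I^3)^{1/(2\alpha-2+d)}$, and $C_1$ is a large constant depending on $\alpha,d,\Lambda$. The fitted velocity is unchanged if the observations are reduced modulo $\Z^d$.

\begin{thm}\label{thm:smooth}
Let $d>\alpha+2$. With the choice~\eqref{eq:choice2}, for every $(\mu_0,\varphi)\in\cS(\alpha,\Lambda)$ and every $n\ge1$,
\[
\E\sup_{t\in[0,1]}\|\hat\Phi_t-\Phi_t\|^2_{L^2(\mu_0)}\le C_{\alpha,d,\Lambda}\bigl(M^{-2\gamma}+N^{-2}\bigr).
\]
\end{thm}

This is proved in Appendix~\ref{app:smooth}. If instead $4\le d\le\alpha+2$, we may apply the theorem with a smoothness slightly below $d-2$. This gives squared error $O(M^{-2/3+\eta}+N^{-2})$ for any $\eta>0$.

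\subsection{Lower Bounds}

\begin{thm}\label{thm:lower}
For every estimator $\hat\Phi$, even one that is given $\mu_0$,
\begin{align*}
\sup_{\cL(\Lambda)}\E\sup_t\|\hat\Phi_t-\Phi_t\|^2_{L^2(\mu_0)}&\ge c_d\bigl(M^{-2/d}+M^{-1/2}+N^{-2}\bigr),\\
\sup_{\cS(\alpha,\Lambda)}\E\sup_t\|\hat\Phi_t-\Phi_t\|^2_{L^2(\mu_0)}&\ge c_{\alpha,d}\bigl(M^{-2\gamma}+M^{-2/3}+N^{-2}\bigr).
\end{align*}
\end{thm}

The constructions are in Appendix~\ref{app:lower}. They show that Theorem~\ref{thm:main} is minimax for the flow up to constants when $d\ne4$, and up to a logarithm when $d=4$. Theorem~\ref{thm:smooth} is minimax up to constants. On the smooth class with $d\ge4$, the optimal exponent of $M$ in the error is $\min(\gamma,1/3)$. In other words, estimating the flow is as hard as the harder of two classical problems: estimating one $\alpha$-smooth Monge map, and estimating one Lipschitz curve in $\R^d$.

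\section{Open Questions}

Our classes impose no smoothness in time, and this is why the term $1/N$ cannot be improved. It would be useful to combine the pooling proved here with the faster decay in the mesh size that a bound on the acceleration should allow. We have also left open the logarithm at $d=4$, adaptation to $\Lambda$ and $\alpha$, and sharp rates on the smooth class when $d\le\alpha+2$. Finally, we do not know whether a single convex program can attain the rate of Theorem~\ref{thm:main}.

\appendix

\section{Proof of the Stability Theorem}\label{app:stab}

\subsection{Insertion of a Smooth Function}

The following is a form of Ilmanen's (1993) insertion lemma. The construction by convex envelopes is that of Azagra et al.\ (2018).

\begin{lem}\label{lem:insert}
Let $c>0$. Let $f^-$ be the supremum of a nonempty family of functions $\ell(z)-\frac c2|z|^2$, and let $f^+$ be the infimum of a nonempty family of functions $\ell(z)+\frac c2|z|^2$, where the $\ell$ are affine. If $f^-\le f^+$, there is $F\in\mathcal C^1(\R^d)$ with $f^-\le F\le f^+$ and $\Lip(\nabla F)\le c$.
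\end{lem}

\begin{proof}
Let $H$ be the convex envelope of $g:=f^++\frac c2|\cdot|^2$. The function $f^-+\frac c2|\cdot|^2$ is convex and lies below $g$, so it lies below $H$. In particular, $H$ is finite. Since $g-c|\cdot|^2$ is concave, we have $g(z+y)+g(z-y)\le2g(z)+2c|y|^2$. The same inequality holds for $H$, because $H(z)$ is the infimum of $\sum\lambda_ig(z_i)$ over convex combinations $z=\sum\lambda_iz_i$. Hence $H-c|\cdot|^2$ is concave.

Set $F:=H-\frac c2|\cdot|^2$. It lies between $f^-$ and $f^+$, and both $\frac c2|\cdot|^2\pm F$ are convex. This implies that $F\in\mathcal C^1$ and $\Lip(\nabla F)\le c$.
\end{proof}

\subsection{Residuals Are Almost Gradients}

\begin{lem}\label{lem:gradient}
Suppose that $[\varphi_\tau],[\psi_\tau]\le\Lambda$ for all $\tau$. Let $0\le s<t\le1$ and $h=t-s$. There is a function $F$ with $[F]\le10\Lambda^2e^{2\Lambda}h$ such that, along every solution $X$ of $\dot X_\tau=\nabla\varphi_\tau(X_\tau)$,
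\[
|\nabla F(X_t)-R^\psi_{s,t}|\le3\Lambda e^\Lambda\int_s^t|R^\psi_{s,\tau}|\,d\tau .
\]
\end{lem}

\begin{proof}
Let $u_\tau=\varphi_\tau-\psi_\tau$, normalized by $u_\tau(0)=0$. For $x\in\R^d$, let $(x_\tau)$ be the solution with $x_t=x$, and define
\[
f(x):=\int_s^tu_\tau(x_\tau)\,d\tau,\qquad r_\tau(x):=\int_s^\tau\nabla u_{\tau'}(x_{\tau'})\,d\tau',\qquad \eta(x):=\Lambda e^\Lambda\int_s^t|r_\tau(x)|\,d\tau .
\]
Thus $R^\psi_{s,\tau}=r_\tau(X_t)$. Take another point $x'$, and put $E_\tau=x'_\tau-x_\tau$. Then $|E_\tau|\le e^\Lambda|x'-x|$ and $|\dot E_\tau|\le\Lambda e^\Lambda|x'-x|$. Set $\kappa:=\Lambda e^{2\Lambda}h$. Since $\Lip(\nabla u_\tau)\le2\Lambda$, the difference $f(x')-f(x)$ is within $\kappa|x'-x|^2$ of
\[
\int_s^t\langle\dot r_\tau(x),E_\tau\rangle\,d\tau=\langle r_t(x),x'-x\rangle-\int_s^t\langle r_\tau(x),\dot E_\tau\rangle\,d\tau .
\]
Therefore
\begin{equation}\label{eq:almost}
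|f(x')-f(x)-\langle r_t(x),x'-x\rangle|\le\kappa|x'-x|^2+\eta(x)|x'-x| .
\end{equation}
By Young's inequality, for every $x$ the function $f$ lies between the two paraboloids
\[
p_x^\pm(z):=f(x)+\langle r_t(x),z-x\rangle\pm\Bigl(2\kappa|z-x|^2+\frac{\eta(x)^2}{4\kappa}\Bigr).
\]
Lemma~\ref{lem:insert} gives $F$ with $\Lip(\nabla F)\le4\kappa$ and $p_x^-\le F\le p_x^+$ for every $x$. For all $y$ we then have
\[
\langle\nabla F(x),y\rangle-2\kappa|y|^2\le F(x+y)-F(x)\le\langle r_t(x),y\rangle+2\kappa|y|^2+\frac{\eta(x)^2}{2\kappa}.
\]
Taking $y=(\nabla F(x)-r_t(x))/(8\kappa)$ yields $|\nabla F(x)-r_t(x)|\le\sqrt8\,\eta(x)$.

It remains to bound $\nabla F(0)$. For $x=0$ we have $1+|x_\tau|\le e^\Lambda$, so $|r_\tau(0)|\le2\Lambda e^\Lambda h$. Hence $|\nabla F(0)|\le|r_t(0)|+3\eta(0)\le8\Lambda^2e^{2\Lambda}h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

Constants $C$ depend only on $\Lambda$. Let $D_t=X_t-Y_t$ and $W=\sup_tW_2(\mu_t,\nu_t)$. Fix an interval $[s,s+h]$, and let $D_*$ be the supremum of $\|D_t\|$ over it. For $t$ in this interval,
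\[
D_t-D_s-R^\psi_{s,t}=\int_s^t\{\nabla\psi_\tau(X_\tau)-\nabla\psi_\tau(Y_\tau)\}\,d\tau
\]
has norm at most $\Lambda hD_*$. In particular, $\|R^\psi_{s,t}\|\le CD_*$. Lemma~\ref{lem:gradient} then provides $F$ with $[F]\le Ch$ and
\[
\|\nabla F(X_t)-D_t\|\le\|D_s\|+ChD_* .
\]
We estimate $\int F\,d(\mu_t-\nu_t)$ by expanding $F$ around $X_t$. The coupling $(X_t,Y_t)$ gives
\[
\int F\,d(\mu_t-\nu_t)\ge\E\langle\nabla F(X_t),D_t\rangle-Ch\|D_t\|^2\ge\|D_t\|^2-D_*\|D_s\|-ChD_*^2 .
\]
An optimal coupling gives
\[
\int F\,d(\mu_t-\nu_t)\le\|\nabla F(X_t)\|\,W+ChW^2\le CD_*W+CW^2 .
\]
Taking the supremum over $t$, we obtain $D_*^2\le D_*\|D_s\|+ChD_*^2+CD_*W+CW^2$. If $h$ is small enough in terms of $\Lambda$, this implies $D_*\le C(\|D_s\|+W)$. We conclude by covering $[0,1]$ with finitely many such intervals.\qed

\section{Proof of the Statistical Guarantee}\label{app:main}

We first show deterministically that each level of the recursion multiplies the error by a constant and adds a noise term. We then sum over the levels, and finally bound the noise. The first two parts apply to both classes.

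\subsection{Notation}

Implicit constants depend only on $\Lambda$ for the Lipschitz class, and on $\alpha,d,\Lambda$ for the smooth class. In both cases, the true trajectories and their speeds are $O(1)$. The set $\cT_I$ contains $0$, and $\Lip(\nabla F)\lesssim h_I$ for $F\in\cT_I$. The set $\cA$ contains $0$ and the averages $\bar\varphi_t:=\delta^{-1}\int_t^{t+\delta}\varphi_\tau\,d\tau$.

We use the notation of Algorithm~\ref{alg:fit} for a block $I$ of length $h$. The norm $\|\cdot\|$ is taken over a fresh trajectory $X$, with the data held fixed. For a family $Z=(Z^a)$ we write $\|Z\|_k:=(\avg_{a\in S_k}|Z^a|^2)^{1/2}$. In this norm, a function of $X$ is evaluated at the trajectories $X^a$.

We regard a velocity $\psi$ on $I$ as constant on each interval $[t,t+\delta)$, so that~\eqref{eq:residual} defines $R^\psi$, with $R^\psi_{t',t}=-R^\psi_{t,t'}$. A true trajectory moves by $O(\delta)$ during one step. Hence, for $t\le t'$ in $I$,
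\begin{equation}\label{eq:quad}
\Bigl|\int_t^{t'}\nabla\psi_\tau(X_\tau)\,d\tau-\delta\sum_{t\le\tau<t'}\nabla\psi_\tau(X_\tau)\Bigr|\lesssim h\delta,\qquad |R^{\bar\varphi}_{t,t'}|\lesssim h\delta .
\end{equation}

\begin{lem}\label{lem:gronwall}
Let $Y$ be an Euler flow of a velocity $\psi$ on $I$, let $D=X-Y$, and let $t_*\in I$. In the norm $\|\cdot\|$, and in each norm $\|\cdot\|_k$,
\begin{align*}
\max_{t\in I}\|D_t\|&\lesssim\|D_{t_*}\|+\max_{t\in I}\|R^\psi_{t_*,t}\|+h\delta,\\
\max_{t\in I}\|D_t-R^\psi_{t_*,t}\|&\lesssim\|D_{t_*}\|+h\max_{t\in I}\|D_t\|+h\delta .
\end{align*}
\end{lem}

\begin{proof}
By~\eqref{eq:residual} and~\eqref{eq:quad}, we have $|D_t-D_{t_*}-R^\psi_{t_*,t}|\le\Lambda\delta\sum_\tau|D_\tau|+O(h\delta)$, where the sum is over grid times with $\min(t,t_*)\le\tau<\max(t,t_*)$. This gives the second bound. The first follows from the discrete Gr\"onwall inequality. When $t<t_*$, the term $\tau=t$ is absorbed because $\Lambda\delta\le1/2$.
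\end{proof}

The \emph{error} of the output $(\psi,(y_a))$ on a block $I$ with first time $s$ is
\[
e(I):=\max_{t,t'\in I}\|R^\psi_{t,t'}\|+\Bigl(\avg_{a:\,t(a)\in I}|y_a-X^a_s|^2\Bigr)^{1/2}.
\]
It vanishes when $I$ is a single time.

Now let $|I|\ge2$. We call $\sigma\ge0$ a \emph{noise level} for $I$ if the following hold for all $k,l\le K$, all velocities $\psi$ on $I$, all $t,t'\in I$, and all $G=F-F'$ with $F,F'\in\cT_I$. Here $C$ is a fixed constant.
\begin{itemize}
\item[(a)] There is $F^*\in\cT_I$ with $\|\nabla F^*(X_{s_k})-R^\psi_{s,s_k}\|\le C\int_s^{s_k}\|R^\psi_{s,\tau}\|\,d\tau+\sigma$.
\item[(b)] We have $\bigl|\avg_{a\in S_l}G(X^a_{s_k})-\int G\,d\mu_{s_k}\bigr|\le\sigma\|\nabla G(X_{s_k})\|+\sigma^2$.
\item[(c)] The vector $Z=\nabla G(X_{s_k})-R^\psi_{t,t'}$ satisfies $\|Z\|_l\le C\|Z\|+\sigma$ and $\|Z\|\le C\|Z\|_l+\sigma$.
\end{itemize}
In (c) we may take $G=0$ or $t=t'$. These conditions are uniform in $\psi$ and $G$, so they apply to choices that depend on the data.

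\subsection{Control of One Level}

\begin{prop}\label{prop:merge}
If $\sigma$ is a noise level for $I$, then
\[
e(I)\lesssim\max_{k\le K}e(J_k)+\sigma+h^{1/4}\delta .
\]
The implicit constant does not depend on $K$.
\end{prop}

\begin{proof}
Set
\[
\eps:=\max_ke(J_k),\qquad \beps:=\eps+\sigma+h^{1/4}\delta,\qquad \rho:=K(\eps+\delta)+\sigma .
\]
We must show that $e(I)\lesssim\beps$. The larger quantity $\rho$ will always appear with a factor $h^{1/2}$ or $h$. Since $K\le5h^{-1/4}$,
\begin{equation}\label{eq:absorb}
h\rho\le h^{1/2}\rho\lesssim\beps .
\end{equation}

\emph{The prediction.} The residual of $w$ between two times of one block $J_k$ has norm at most $\eps$. Over one step, or part of a step, it is $O(\delta)$. Hence $\|R^w_{s,\tau}\|\lesssim\rho$ for all real $\tau\in[s,\max I]$. By (c), $\|R^w_{s,t}\|_1\lesssim\rho$ for $t\in I$.

Put $D^a=X^a-Y^a$ for $a\in S_1$, so that $\|D_s\|_1\le\eps$. Lemma~\ref{lem:gronwall} and~\eqref{eq:absorb} give
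\begin{equation}\label{eq:predict}
\|D_t\|_1\lesssim\rho,\qquad \|D_t-R^w_{s,t}\|_1\lesssim\beps\qquad(t\in I).
\end{equation}

\emph{The comparison.} Fix $k\ge2$, and take $F^*$ from (a) with $\psi=w$. By (a) and (c), we have $\|\nabla F^*(X_{s_k})-R^w_{s,s_k}\|_1\lesssim h\rho+\sigma$. Replacing $X_{s_k}$ by $Y_{s_k}$ in $\nabla F^*$ costs $O(h\rho)$. Together with~\eqref{eq:predict}, this yields
\begin{equation}\label{eq:oracle}
\|\nabla F^*(Y_{s_k})-R^w_{s,s_k}\|_1+\|\nabla F^*(Y_{s_k})-D_{s_k}\|_1\lesssim\beps .
\end{equation}
Let $G=F_k-F^*$ and $g=\|\nabla G(Y_{s_k})\|_1$. Then $\|\nabla G(X_{s_k})\|_1\lesssim g+h\rho$, and two applications of (c) give
\begin{equation}\label{eq:gnorm}
\|\nabla G(X_{s_k})\|+\|\nabla G(X_{s_k})\|_k\lesssim g+\beps .
\end{equation}
Write $\langle\cdot,\cdot\rangle_1$ for the inner product of $\|\cdot\|_1$. The inequality $Q_k(F_k)\le Q_k(F^*)$ reads
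\[
\tfrac12g^2+\langle\nabla F^*(Y_{s_k}),\nabla G(Y_{s_k})\rangle_1\le\avg_{a\in S_k}G(y_a)-\avg_{a\in S_1}G(Y^a_{s_k}).
\]
We split the right-hand side into three terms. By Taylor's formula, condition (b), and~\eqref{eq:gnorm},
\begin{align*}
\avg_{a\in S_k}\{G(y_a)-G(X^a_{s_k})\}&\lesssim\eps(g+\beps)+h\eps^2,\\
\avg_{a\in S_k}G(X^a_{s_k})-\avg_{a\in S_1}G(X^a_{s_k})&\lesssim\sigma(g+\beps)+\sigma^2,\\
\avg_{a\in S_1}\{G(X^a_{s_k})-G(Y^a_{s_k})\}&\le\langle D_{s_k},\nabla G(Y_{s_k})\rangle_1+O(h\rho^2).
\end{align*}
By~\eqref{eq:oracle}, the two inner products differ by $O(g\beps)$. By~\eqref{eq:absorb}, $h\rho^2\lesssim\beps^2$. Thus $g^2\lesssim g\beps+\beps^2$, and so $g\lesssim\beps$.

For $t\in J_k$, condition (c) gives $\|R^w_{s_k,t}\|_1\lesssim\eps+\sigma$. Combining this with~\eqref{eq:oracle} and the bound on $g$, we obtain
\begin{equation}\label{eq:compare}
\|\nabla F_k(Y_{s_k})-R^w_{s,t}\|_1\lesssim\beps\qquad(t\in J_k).
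\end{equation}
This also holds for $k=1$, where $F_1=0$.

\emph{The refit.} Let $\psi'$ be any velocity on $I$. By~\eqref{eq:quad} and~\eqref{eq:predict},
\[
\Bigl\|\delta\sum_{s\le\tau<t}\nabla(\psi'_\tau-w_\tau)(Y_\tau)-\bigl(R^w_{s,t}-R^{\psi'}_{s,t}\bigr)\Bigr\|_1\lesssim h\rho+h\delta\lesssim\beps .
\]
With~\eqref{eq:compare}, this shows that
\[
\Bigl|L(\psi')-\max_{t\in I}\|R^{\psi'}_{s,t}\|_1\Bigr|\lesssim\beps .
\]
In particular, $L(\bar\varphi)\lesssim\beps$ by~\eqref{eq:quad}. The minimizer $\psi$ therefore satisfies $\|R^\psi_{s,t}\|_1\lesssim\beps$ for all $t\in I$. By (c) and the identity $R^\psi_{t,t'}=R^\psi_{s,t'}-R^\psi_{s,t}$,
\begin{equation}\label{eq:refit}
\|R^\psi_{t,t'}\|+\|R^\psi_{t,t'}\|_k\lesssim\beps\qquad(t,t'\in I,\ k\le K).
\end{equation}

\emph{The pooling.} Apply Lemma~\ref{lem:gronwall} in the norm $\|\cdot\|_k$, with $t_*=s_k$, to the Euler flows used in Step~5. By~\eqref{eq:refit}, the new points satisfy $\|y-X_s\|_k\lesssim\eps+\beps+h\delta\lesssim\beps$ for every $k$. This and~\eqref{eq:refit} give $e(I)\lesssim\beps$.
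\end{proof}

\subsection{Control of the Recursion}

Let $J$ be one of the blocks into which $I$ is split. From the definition of $K$,
\begin{equation}\label{eq:tree}
K\le5h_I^{-\theta},\qquad h_J\ge h_I^{1+\theta}/10,\qquad\text{and}\qquad h_J\le h_I^{1+\theta}/2\ \text{ if }|J|\ge2 .
\end{equation}
Call a block of the recursion \emph{internal} if it has at least two times. By induction, an internal block at depth $p\ge0$ has length at most $\bar h_p:=2^{1-(1+\theta)^p}$. Note also that $J$ contains $Mh_J$ observations.

\begin{prop}\label{prop:sum}
Let $\beta,\varrho>0$. Suppose that each internal block $I$ has a random noise level $\sigma_I$ such that $(\E\sigma_I^q)^{1/q}\le C_q\,h_I^\beta\varrho$ for all $q<\infty$. Then, with a constant that also depends on $\beta$ and $(C_q)$,
\[
\E\,e(I_0)^2+\E\sup_{t\in[0,1]}\|\hat\Phi_t-\Phi_t\|_{L^2(\mu_0)}^2\lesssim\varrho^2+\delta^2 .
\]
\end{prop}

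\begin{proof}
Let $\Xi:=\max_Ih_I^{-\beta/2}\sigma_I$, the maximum being over internal blocks. The blocks at a given depth are disjoint, so $\sum_Ih_I^2\le\sum_p\bar h_p\lesssim1$. With $q=\max(2,4/\beta)$, we get
\[
\E\,\Xi^q\lesssim\varrho^q\sum_Ih_I^{\beta q/2}\lesssim\varrho^q .
\]
Let $C_0$ be the constant in Proposition~\ref{prop:merge}. Iterating that proposition down to single times gives
\[
e(I_0)\le\sum_{p\ge0}C_0^{p+1}\bigl(\bar h_p^{\beta/2}\,\Xi+\bar h_p^{1/4}\delta\bigr)\lesssim\Xi+\delta,
\]
since $\bar h_p$ decays doubly exponentially.

Next, Lemma~\ref{lem:gronwall} with $Y_0=X_0$ gives $\|\Psi_i(X_0)-X_{i\delta}\|\lesssim e(I_0)+\delta$ for $0\le i<N$. The map $\hat\Phi_t$ is a convex combination of such $\Psi_i$ with $|i\delta-t|=O(\delta)$. It therefore satisfies the same bound with respect to $X_t$.
\end{proof}

\subsection{Control of the Noise}

We now specialize to $\cL(\Lambda)$. All true trajectories stay in the ball of radius $2e^\Lambda$. The next lemma combines two known facts. The first is a multivariate Rio inequality (Bo\l{}botowski and Bouchitt\'e, 2025). The second is a multiscale bound of the kind found in Weed and Bach (2019) and Kloeckner (2020). We include proofs to show that the constants are dimension-free.

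\begin{lem}\label{lem:noise}
Fix $t$, and let $\nu$ be the empirical measure of $m$ independent draws from $\mu_t$. Then $W_2^2(\nu,\mu_t)\lesssim\zeta(\nu,\mu_t)$, and $(\E\,\zeta(\nu,\mu_t)^q)^{1/q}\le C_{\Lambda,q}\,z(m)$ for every $q\in[1,\infty)$.
\end{lem}

\begin{proof}
By Kantorovich duality, $W_2^2(\nu,\mu_t)=\int f\,d\nu-\int g\,d\mu_t$. Here $f(x)-g(y)\le|x-y|^2$ on the product of the supports, with equality at some pair $(x_0,y_0)$. It follows that
\[
f(x)-2|z-x|^2\le g(y)+2|z-y|^2\qquad\text{for all }z .
\]
Lemma~\ref{lem:insert} gives $F$ between these two families, with $\Lip(\nabla F)\le4$. In particular, $F\ge f$ and $F\le g$ on the respective supports, so $W_2^2(\nu,\mu_t)\le\int F\,d(\nu-\mu_t)$. The paraboloids of $x_0$ and $y_0$ touch at the midpoint of these two points, which forces $\nabla F=2(x_0-y_0)$ there. Hence $[F]\lesssim1$, and the first claim follows.

For the second claim, fix an integer $p\ge0$. Since $\Phi_t$ is $e^\Lambda$-Lipschitz, the support of $\mu_t$ has, for each $j\le p$, an $e^\Lambda2^{-j}$-net with at most $\cN(2^{-j})$ points. Let $\pi_p(x)$ be a point of the $p$th net nearest to $x$. Recursively, let $\pi_{j-1}(x)$ be a point of the $(j-1)$th net nearest to $\pi_j(x)$, with ties broken by a fixed rule. Then $|x-\pi_j(x)|\lesssim2^{-j}$, and the level sets of the maps $\pi_j$ form nested partitions.

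Let $[F]\le1$. Write $P_jF(x)$ for the first-order Taylor polynomial of $F$ at $\pi_j(x)$, evaluated at $x$, and set $P_{-1}F=F(0)$. Then $|F-P_pF|\lesssim4^{-p}$. On a cell $U=\{\pi_j=c\}$, we have
\[
P_jF-P_{j-1}F=a_U+\langle b_U,x-c\rangle,\qquad |a_U|\lesssim4^{-j},\quad|b_U|\lesssim2^{-j}.
\]
The integral of this function over $U$ against $\nu-\mu_t$ is bounded, uniformly in $F$, by a constant times
\[
4^{-j}|(\nu-\mu_t)(U)|+2^{-j}\Bigl|\int_U(x-c)\,d(\nu-\mu_t)\Bigr| .
\]
By a variance computation, this has expectation $O(4^{-j}\sqrt{\mu_t(U)/m})$. Summing over cells with the Cauchy--Schwarz inequality, summing over $j$, and optimizing $p$, we obtain $\E\,\zeta(\nu,\mu_t)\lesssim z(m)$.

Finally, changing one sample changes $\zeta(\nu,\mu_t)$ by $O(1/m)$. The bounded differences inequality and the bound $z(m)\ge m^{-1/2}$ give the higher moments.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

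Fix an internal block $I$. Let $\nu_{l,k}$ be the empirical measure of $(X^a_{s_k})_{a\in S_l}$. These are true positions, so they are independent draws from $\mu_{s_k}$. Put
\[
\zeta_I:=\max_{k,l\le K}\zeta(\nu_{l,k},\mu_{s_k}).
\]
We claim that a sufficiently large constant multiple of $(h\zeta_I)^{1/2}$ is a noise level. Call it $\sigma_I$. Condition (a) is Lemma~\ref{lem:gradient}. Condition (b) holds because $[G]\lesssim h$. In (c), the vector $Z$ is an $O(h)$-Lipschitz function of $X_{s_k}$, so Lemma~\ref{lem:noise} gives
\[
\bigl|\,\|Z\|_l-\|Z\|\,\bigr|\lesssim h\,W_2(\nu_{l,k},\mu_{s_k})\lesssim h\,\zeta_I^{1/2}.
\]

By~\eqref{eq:tree}, $|S_l|\ge Mh^{5/4}/10$. Also $z(m)\le(M/m)^{1/2}z(M)$ for $m\le M$. We bound the maximum of the $K^2$ variables by their $\ell^q$ norm and apply Lemma~\ref{lem:noise}. For $q\ge4$ this gives, with constants that also depend on $q$,
\[
(\E\sigma_I^{2q})^{1/(2q)}\lesssim h^{1/2}K^{1/q}h^{-5/16}z(M)^{1/2}\lesssim h^{1/8}z(M)^{1/2}.
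\]
Proposition~\ref{prop:sum} now applies with $\beta=1/8$ and $\varrho=z(M)^{1/2}$. It bounds the first term in the theorem.

For the other two terms, let $W_0$ be the $W_2$ distance between $\mu_0$ and the empirical measure of $(X_0^a)_{a\le M}$. By Lemma~\ref{lem:noise}, $\E W_0^2\lesssim z(M)$. Both $\hat\Phi_t$ and $\Phi_t$ are $e^\Lambda$-Lipschitz, and so
\[
\Bigl(\avg_{a\le M}|\hat\Phi_t(y_a)-X^a_t|^2\Bigr)^{1/2}\le e^\Lambda e(I_0)+\|\hat\Phi_t-\Phi_t\|_{L^2(\mu_0)}+2e^\Lambda W_0 .
\]
The distance $W_2(\hat\mu_t,\mu_t)$ exceeds the left-hand side by at most $e^\Lambda W_0$. This proves the main inequality.

The bounds on $z(M)$ follow by taking $2^q\asymp M^{1/\max(d_*,4)}$ in its definition and summing the series.\qed

\section{Proof in the Smooth Case}\label{app:smooth}

We construct noise levels for the choice~\eqref{eq:choice2}. All functions below are periodic, and we view them on the torus, where $L^2$ refers to Lebesgue measure. The flow maps are uniformly bi-Lipschitz and have uniformly bounded $\mathcal C^\alpha$ displacements. This has two consequences. First, the law of $X_t$ modulo $\Z^d$ has a density bounded above and below, so that $\|g(X_t)\|\asymp\|g\|_{L^2}$. Second, each residual on $I$, viewed as a function of $X_{s_k}$, has $\mathcal C^\alpha$ norm $O(h)$.

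Fix $k,l\le K$. Write $\Omega=\Omega_I$ and $m=|S_l|\ge Mh^{1+\theta}/10$. Since $1-3\gamma=4\theta$, the definition of $\Omega$ gives
\begin{equation}\label{eq:balance}
h\Omega^{-\alpha}=\Bigl(\frac{\Omega^{d-2}}{Mh}\Bigr)^{1/2}=h^{4\theta}M^{-\gamma}.
\end{equation}

\emph{Condition} (a). Write $R^\psi_{s,s_k}=r(X_{s_k})$, and let $\nabla F^\circ=\nabla\Delta^{-1}\operatorname{div}r$ be the $L^2$ projection of $r$ onto gradients. By the Schauder estimates, $\|\nabla F^\circ\|_{\mathcal C^\alpha}\lesssim h$. The function $f$ in the proof of Lemma~\ref{lem:gradient}, with $t=s_k$, is periodic and Lipschitz. By~\eqref{eq:almost}, $|\nabla f-r|\le\eta$ almost everywhere. Therefore
\[
\|\nabla F^\circ-r\|_{L^2}\le\|\eta\|_{L^2}\lesssim\int_s^{s_k}\|R^\psi_{s,\tau}\|\,d\tau .
\]
Let $\chi$ be a smooth even cutoff, supported in the unit ball and equal to one near zero. Obtain $F^*$ from $F^\circ$ by applying the Fourier multiplier $\chi(\xi/\Omega)$. Then $\|\nabla F^*\|_{\mathcal C^\alpha}\lesssim h$, so $F^*\in\cT_I$ if $C_1$ is large enough. Moreover, $\|\nabla F^*-\nabla F^\circ\|_\infty\lesssim h\Omega^{-\alpha}$. Thus (a) holds with $\sigma\asymp h^{4\theta}M^{-\gamma}$.

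\emph{Condition} (b). Let $c_\xi$ be the Fourier coefficients of $\nu_{l,k}-\mu_{s_k}$, and define
\[
V^2:=\sum_{0<|\xi|\le\Omega}|c_\xi|^2/|\xi|^2 .
\]
By the Cauchy--Schwarz inequality, (b) holds with $\sigma\asymp V$. The variable $V$ is the norm of an average of $m$ independent centered vectors in a Hilbert space. Since $d\ge3$, each has norm $O(\Omega^{(d-2)/2})$. A variance computation and the bounded differences inequality give, by~\eqref{eq:balance},
\[
(\E V^q)^{1/q}\le C_q(\Omega^{d-2}/m)^{1/2}\lesssim C_q\,h^{7\theta/2}M^{-\gamma}.
\]

\emph{Condition} (c). Here $Z=g(X_{s_k})$ with $\|g\|_{\mathcal C^\alpha}\lesssim h$. Partition the torus into cubes of side $\lambda:=1/\lceil m^{1/(2\alpha-2+d)}\rceil$. Let $\mathcal E$ be the event that, on each cube, the mass of $\nu_{l,k}$ is within a factor of two of the mass of $\mu_{s_k}$. The expected number of points in a cube is $\gtrsim m^{(2\alpha-2)/(2\alpha-2+d)}$, a positive power of $m$. By Chernoff's bound, $\mathbb P(\mathcal E^c)\le C_qm^{-q}$ for every $q$.

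On $\mathcal E$, let $\tilde\nu$ be the measure obtained by spreading the mass of $\nu_{l,k}$ uniformly within each cube. Its density is bounded above and below. Couple $\nu_{l,k}$ and $\tilde\nu$ within cubes, and expand $g$ at the point with law $\tilde\nu$. This gives
\[
\bigl|\,\|Z\|_l-\|g\|_{L^2(\tilde\nu)}\bigr|\lesssim\sum_{1\le j<\alpha}\lambda^j\|\nabla^jg\|_{L^2}+h\lambda^\alpha .
\]
For every $u>0$, mollification at scale $u$ gives the interpolation inequality
\[
\|\nabla^jg\|_{L^2}\lesssim u^{-j}\|g\|_{L^2}+u^{\alpha-j}\|g\|_{\mathcal C^\alpha}.
\]
Take $u$ to be a large constant multiple of $\lambda$. Then
\[
\bigl|\,\|Z\|_l-\|g\|_{L^2(\tilde\nu)}\bigr|\le\tfrac12\|g\|_{L^2(\tilde\nu)}+O(h\lambda^\alpha).
\]
Since $\|g\|_{L^2(\tilde\nu)}\asymp\|Z\|$ and $\lambda^\alpha\le m^{-\gamma}$, condition (c) holds on $\mathcal E$ with $\sigma\asymp hm^{-\gamma}$. Outside $\mathcal E$, it holds with $\sigma\asymp h$ because $|Z|\lesssim h$. The resulting random variable has $L^q$ norm at most $C_q\,hm^{-\gamma}\lesssim C_q\,h^{4\theta}M^{-\gamma}$.

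\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\sigma_I$ be the maximum of these three quantities over all $k,l\le K$. For $q\ge2$, the maximum costs a factor $O(K^{2/q})=O(h^{-\theta})$ in $L^q$. Hence $(\E\sigma_I^q)^{1/q}\lesssim C_q\,h^{2\theta}M^{-\gamma}$. Proposition~\ref{prop:sum} applies with $\beta=2\theta$ and $\varrho=M^{-\gamma}$.
\end{proof}

\section{Proof of the Lower Bounds}\label{app:lower}

We use the lemmas of Assouad and Le Cam (Tsybakov, 2009, Chapter~2). It suffices to prove each term of Theorem~\ref{thm:lower} separately. Fix a smooth nonzero function $b$ with compact support in $(0,1)^d$, and let $c>0$ be a small constant.

In the first two constructions, $\mu_0$ is uniform on the unit cube, and the potentials are extended periodically for the smooth class. For the Lipschitz class, take $\alpha=1$, so that $\gamma=1/d$, and shrink the construction by a factor $\sqrt d$ so that it fits in the unit ball.

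\medskip\noindent\textbf{The terms $M^{-2\gamma}$ and $M^{-2/d}$.} Partition the cube into cubes $U=x_U+[0,\lambda)^d$. For $\omega\in\{0,1\}^{\lambda^{-d}}$, define the time-independent potential
\[
\varphi^\omega(x):=c\lambda^{\alpha+1}\sum_U\omega_U\,b\bigl((x-x_U)/\lambda\bigr).
\]
It is admissible for small $c$. Its flow preserves each cube $U$, and depends there only on $\omega_U$. If $\omega_U=1$, then in rescaled coordinates the flow on $U$ is that of $c\lambda^{\alpha-1}\nabla b$. Consequently, the density of $\mu_t$ is $1+O(\lambda^{\alpha-1})$ on $U$, and
\[
\int_U|\Phi_1(x)-x|^2\,dx\gtrsim\lambda^{2\alpha+d}.
\]
Changing one coordinate of $\omega$ changes the law of the whole sample by $O(M\lambda^{2\alpha-2+d})$ in squared Hellinger distance. Choose $\lambda\asymp M^{-1/(2\alpha-2+d)}$ so that this is at most $1/2$. Assouad's lemma then bounds the risk below by a multiple of $\lambda^{2\alpha}\asymp M^{-2\gamma}$.

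\medskip\noindent\textbf{The terms $N^{-2}$ and $M^{-2/3}$.} Let $h\le1$. We compare the zero potential with the potential equal to $cb$ for $t<h/2$, to $-cb$ for $h/2\le t<h$, and to zero afterwards. The second flow is the identity at all times $t\ge h$, and at time $h/2$ it is at distance $\gtrsim h$ from the identity. Its marginal densities are $1+O(h)$.

At most $Mh$ observations are made at times in $(0,h)$, so the squared Hellinger distance between the two samples is $O(Mh^3)$. It is zero if $h=\delta$. Le Cam's lemma, applied with $h=\delta$ and with $h=cM^{-1/3}$, gives the two terms.

\medskip\noindent\textbf{The term $M^{-1/2}$.} Let $X_0=(\frac12\tanh Z,\,U)$. Here $Z$ is a centered Gaussian with variance $M$, and $U$ is independent and uniform in the ball of radius $1/2$ in $\R^{d-1}$. We compare the zero field with the gradient field $\frac14(1-4x_1^2)_+\,e_1$. Both belong to $\cL(1)$.

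The second flow replaces $Z$ by $Z+t/2$. Each observation therefore contributes at most $1/(8M)$ to the Kullback--Leibler divergence, and the total is at most $1/8$. On the event $|Z|\le1$, the two flows are a constant distance apart at time $1$. This event has probability $\gtrsim M^{-1/2}$, and Le Cam's lemma completes the proof.\qed

\section{Details for the Computation}\label{app:comp}

Let $z_i$ be finitely many points, with prescribed values $f_i$ and gradients $g_i$. By Lemma~\ref{lem:insert}, these data are interpolated by a function $F$ with $\Lip(\nabla F)\le c$ if and only if, among the paraboloids
\[
f_i+\langle g_i,z-z_i\rangle\pm\tfrac c2|z-z_i|^2,
\]
each lower one lies below each upper one. Minimizing the difference over $z$ turns this into
\[
f_i-f_j\le\tfrac12\langle g_i+g_j,z_i-z_j\rangle+\tfrac c4|z_i-z_j|^2-\tfrac1{4c}|g_i-g_j|^2\qquad\text{for all }i,j .
\]
These interpolation conditions are well known (Taylor et al., 2017), and Paty et al.\ (2020) used their convex version to fit Monge maps. They are convex quadratic constraints on $(f_i,g_i)$. To bound $\nabla F(0)$, we include the origin among the points. Steps~3 and~4 are thus second-order cone programs of polynomial size. The recursion has fewer than $2N$ blocks, so there are $O(N)$ of them.

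To evaluate a fitted potential at a new point, use the function from the proof of Lemma~\ref{lem:insert}. Adding $\frac c2|z|^2$ to the $i$th upper paraboloid gives a function of the form $c|z-a_i|^2+b_i$. The convex envelope of the minimum of these functions is
\[
H(z)=\min_\lambda\Bigl\{c\Bigl|z-\sum_i\lambda_ia_i\Bigr|^2+\sum_i\lambda_ib_i\Bigr\},
\]
where $\lambda$ ranges over the simplex. This is a convex quadratic program, and $\nabla H(z)=2c(z-\sum_i\lambda_ia_i)$ at its solution. The Euler steps are inverted by a fixed-point iteration with contraction factor $1/2$.

Exact solutions are not needed. An error $O(\delta^2)$ in each Euler step contributes $O(h\delta)$ to Lemma~\ref{lem:gronwall}, and a term of this size is already present. Suppose also that $Q_k$ is minimized to within $h/M$, and $L$ to within $(h/M)^{1/2}$. Then the proof of Proposition~\ref{prop:merge} goes through with $\sigma+(h/M)^{1/2}$ in place of $\sigma$. Since $(h/M)^{1/2}\le h^{1/8}z(M)^{1/2}$, Theorem~\ref{thm:main} is unaffected.

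\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ambrosio, L., Gigli, N., and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed. Birkh\"auser.

Azagra, D., Le Gruyer, E., and Mudarra, C. (2018). Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces. \emph{J. Funct. Anal.} 274.

Banerjee, A., Lee, H., Sharon, N., and Moosm\"uller, C. (2024). Efficient trajectory inference in Wasserstein space using consecutive averaging. arXiv:2405.19679.

Benamou, J.-D., Gallou\"et, T., and Vialard, F.-X. (2019). Second-order models for optimal transport and cubic splines on the Wasserstein space. \emph{Found. Comput. Math.} 19.

Blickhan, T., Berman, J., Stuart, A., and Peherstorfer, B. (2025). DICE: Discrete inverse continuity equation for learning population dynamics. arXiv:2507.05107.

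Bo\l{}botowski, K. and Bouchitt\'e, G. (2025). Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\R^d)$. arXiv:2511.00232.

Chen, Y., Conforti, G., and Georgiou, T. (2018). Measure-valued spline curves: an optimal transport viewpoint. \emph{SIAM J. Math. Anal.} 50.

Chewi, S., Clancy, J., Le Gouic, T., Rigollet, P., Stepaniants, G., and Stromme, A. (2021). Fast and smooth interpolation on Wasserstein space. \emph{AISTATS}. arXiv:2010.12101.

Friesecke, G. and Matthes, D. (2026). A dynamic variational principle on phase space for Wasserstein cubic splines. arXiv:2611.26862.

Gigli, N. (2011). On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proc. Edinb. Math. Soc.} 54.

Gigli, N. (2012). Second order analysis on $(\mathcal P_2(M),W_2)$. \emph{Mem. Amer. Math. Soc.} 216.

H\"utter, J.-C. and Rigollet, P. (2021). Minimax estimation of smooth optimal transport maps. \emph{Ann. Statist.} 49.

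Ilmanen, T. (1993). The level-set flow on a manifold. \emph{Proc. Sympos. Pure Math.} 54.

Justiniano, J., Rumpf, M., and Erbar, M. (2023). Approximation of splines in Wasserstein spaces. arXiv:2302.10682.

Kim, M. (2026). A temporal--spatial minimax rate for smoothly-varying distributions in Wasserstein space. arXiv:2606.07325.

Kloeckner, B. (2020). Empirical measures: regularity is a counter-curse to dimensionality. \emph{ESAIM Probab. Stat.} 24.

Lavenant, H., Zhang, S., Kim, Y.-H., and Schiebinger, G. (2024). Toward a mathematical theory of trajectory inference. \emph{Ann. Appl. Probab.} 34.

Manole, T., Balakrishnan, S., Niles-Weed, J., and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52.

Neklyudov, K., Brekelmans, R., Severo, D., and Makhzani, A. (2023). Action Matching: learning stochastic dynamics from samples. \emph{ICML}.

Nguyen, N. D. and Malysheva, V. (2026). Beyond gradient flow: identifiability and recovery from distribution snapshots. arXiv:2609.35060.

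Paty, F.-P., d'Aspremont, A., and Cuturi, M. (2020). Regularity as regularization: smooth and strongly convex Brenier potentials in optimal transport. \emph{AISTATS}.

Schiebinger, G. et al. (2019). Optimal-transport analysis of single-cell gene expression identifies developmental trajectories in reprogramming. \emph{Cell} 176.

Taylor, A., Hendrickx, J., and Glineur, F. (2017). Exact worst-case performance of first-order methods for composite convex optimization. \emph{SIAM J. Optim.} 27.

Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Weed, J. and Bach, F. (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli} 25.

Yao, R., Nitanda, A., Chen, X., and Yang, Y. (2025). Learning density evolution from snapshot data. arXiv:2502.17738.

\endgroup
\end{document}
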